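\documentclass[onecolumn,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}
\title{Running Exponents in the Layers of the Preferential Attachment Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how many nodes of degree $k$ lie at depth $n$ in a preferential attachment tree with $N$ nodes, at all depths and for degrees up to the cutoff of the layer. The answer is an explicit asymptotic formula with a random amplitude, and we prove that it holds in probability. At fixed degree, it confirms the distribution predicted by Ben-Naim and Krapivsky in every layer whose population diverges. Their depth-dependent power law, however, describes only the onset of the tail: in the bulk of the tree it is accurate precisely when $\ln k\ll\sqrt{\ln N}$. At larger degrees the exponent runs, $\gamma=2+(n-1)/\ln(\sqrt N/k)$, and in every deep layer it rises to the same value, $5.59112$. The largest degree at depth $n$ is of order $\sqrt N\,e^{-n/y_*}n^{-3/(2+2y_*)}$ with $y_*=3.59112$. We obtain corresponding results for in-component sizes and for redirection networks.
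\end{abstract}
\maketitle

\section{Introduction}

Trees grown by preferential attachment are among the simplest networks in which hubs emerge spontaneously \cite{ba}. When all nodes are pooled, the degrees follow the power law $k^{-3}$, and the pooled counts are understood even at large degrees \cite{bl}. Pooling hides where the hubs are. To locate them, one sorts the nodes into layers according to their distance $n$ from the root.

Using rate equations, Ben-Naim and Krapivsky \cite{bk} predicted that the fraction of nodes in layer $n$ that have degree $k$ is
\begin{equation}
\label{fk}
f_k(y)=(1+y)\frac{\Gamma(2+y)\Gamma(k)}{\Gamma(k+2+y)},\qquad y=\frac{n-1}{t},\qquad t=\tfrac12\ln N ,
\end{equation}
so that the tail exponent is $2+y$. They proposed a log-normal correction for finite $N$ and left the largest degrees open. For fixed $k$, the law \eqref{fk} is known rigorously at fixed depth \cite{mori} and near the average depth \cite{katona}; see also \cite{bm}. The populations of the layers \cite{hwang,sulzbach,sen} and the height of the tree \cite{pittel,ps} have been studied in detail. The height corresponds to $y=y_*=3.59112\ldots$, the root of $1+y=y\ln y$. For uniform attachment, the depths of highly connected nodes are also known \cite{eslava,lod}. We are not aware of an earlier determination of the layer counts in the preferential attachment tree when both depth and degree grow with $N$.

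In this study, we find the number $F_k^{(n)}$ of nodes with degree $k$ and depth $n$ in a single realization of the tree. Define
\begin{equation}
\label{defs}
\lambda=1+y_*,\qquad m_n=\frac{n}{y_*}+\frac{3\ln n}{2\lambda},\qquad \kappa_n=\sqrt N\,e^{-m_n},\qquad
R_n(T)=\frac{e^T\,T^{n-1}}{(n-1)!}\left(1-\frac{m_n}{T}\right).
\end{equation}
Our main result is
\begin{equation}
\label{main}
F_k^{(n)}\simeq\Omega(\theta)\,R_n(T)\,k^{1+\theta}f_k(\theta),\qquad
T=\ln\frac{\sqrt N}{k},\qquad \theta=\frac{n-1}{T},
\end{equation}
where $\Omega$ is a positive random amplitude built from martingale limits. Equation \eqref{main} holds for any $n\geq1$ and $k\geq 1$ such that $k/\kappa_n\to0$ and the right-hand side diverges. The cumulative version requires only $k/\kappa_n\to0$, and nodes with degree much larger than $\kappa_n$ are absent.

The parameter that controls the tail is therefore $\theta$, the depth measured against the size $N/k^2$ that the network had when a typical node of degree $k$ was born. It agrees with $y$ at small degrees and increases with $k$. As a consequence, a layer has a whole range of exponents, and we can say exactly where the power law of \cite{bk} and its log-normal correction cease to hold.

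The paper proceeds as follows. Section II defines the network and describes the growth of a layer. Section III proves \eqref{main} and draws its consequences. Sections IV and V treat in-components and redirection networks, and section VI concludes. Two appendices prove the estimates on layer growth.

\section{The Preferential Attachment Network}

Nodes are labeled in order of arrival, and node $1$ is the root. The degree of a node is one plus its number of children; for the root, this is the convention implicit in the rate equations of \cite{bk}. When the tree has $i$ nodes, the next node attaches to a given node of degree $k$ with probability $k/(2i-1)$. We write $\mathcal L_n$ for the set of nodes of depth $n$, and $M_n(N)$ for the number of them among the first $N$ nodes.

All limits are taken along deterministic sequences of parameters. The notation $X\simeq Y$ means that $X/Y\to1$ in probability, and $X=O_P(Y)$ means that $X/Y$ is bounded in probability. By passing to a subsequence, we may assume that $y$ and $\theta$ converge and that $k$ is either constant or divergent. Random amplitudes such as $\Omega(\theta)$ are evaluated at the limit. The letter $C$ denotes a constant that may change from line to line.

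We use the standard continuous-time construction \cite{pittel}, in which a node of degree $k$ gives birth at rate $k$. Let $S_u$ be the birth time of node $u$, and $|u|$ its depth. The population at time $\tau$, multiplied by $e^{-2\tau}$, converges almost surely to a limit $\xi\in(0,\infty)$. Hence
\begin{equation}
\label{clock}
S_j=\tfrac12\ln(j/\xi)+o(1)\qquad\text{almost surely as }j\to\infty .
\end{equation}
The ages at which $u$ gives birth form a Poisson process with intensity $\mathcal E_ue^\tau d\tau$, where the $\mathcal E_u$ are independent exponential variables with mean one \cite{kendall}. Thus the birth times form a branching random walk. The expected number of lines of descent with successive birth times in $d\tau_1\cdots d\tau_n$ is $e^{\tau_n}d\tau_1\cdots d\tau_n$, for $0<\tau_1<\dots<\tau_n$. It follows that births in layer $n$ have mean density
\begin{equation}
\rho_n(\tau)=e^\tau\frac{\tau^{n-1}}{(n-1)!},
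\end{equation}
and that, in first-moment calculations, the intermediate ancestors of a node born at time $\tau$ are ordered uniform points of $[0,\tau]$. Stirling's formula shows that $\rho_n(m_n)$ is of order $n$, and therefore
\begin{equation}
\label{Rlow}
R_n(T)\geq e^{T-m_n}/C\qquad\text{for }T\geq m_n+1 .
\end{equation}

The amplitude in \eqref{main} involves the martingales
\begin{equation}
W_\ell(\theta)=\theta^\ell\sum_{|u|=\ell}e^{-(1+\theta)S_u},\qquad
D_\ell=\sum_{|u|=\ell}V_ue^{-\lambda V_u},\qquad V_u=S_u-\frac{|u|}{y_*}.
\end{equation}
We rely on two classical theorems. For $0<\theta<y_*$, $W_\ell(\theta)$ converges almost surely to a positive limit $W(\theta)$ \cite{biggins,lyons}. At the critical point, $W_\ell(y_*)=\sum_{|u|=\ell}e^{-\lambda V_u}$ tends to zero, while $D_\ell$ converges almost surely to a limit $D\in(0,\infty)$ \cite{bky,aidekon}. These theorems allow infinitely many children. Their moment conditions hold because the relevant first-generation sums have finite variance. We set
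\begin{equation}
U(0)=\mathcal E_1,\qquad U(\theta)=\frac{W(\theta)}{1-\theta/y_*}\quad(0<\theta<y_*),\qquad U(y_*)=2y_*D,\qquad
\Omega(\theta)=\frac{U(\theta)}{1+\theta}\,\xi^{-(1+\theta)/2}.
\end{equation}

Let $Z_n(T)$ be the number of nodes of depth $n$ born by time $T$. Suppose that $T-m_n\to\infty$ and $(n-1)/T\to\theta\in[0,y_*]$. In Appendix B we prove that
\begin{equation}
\label{Zlim}
Z_n(T)\simeq\frac{U(\theta)}{1+\theta}R_n(T),\qquad
\sup_{z\geq0}e^{-5z}Z_n(T+z)=O_P\big(R_n(T)\big),
\end{equation}
and that, uniformly in $n\geq1$,
\begin{equation}
\label{Zfront}
\sum_{|u|=n}e^{-6(S_u-m_n)}=O_P(1).
\end{equation}
For $\theta<y_*$, profile limits of this kind are known \cite{hwang,sulzbach,sen}. The case $\theta=y_*$ is needed to reach the cutoff, and it is the counterpart of a theorem of Flath for branching Brownian motion \cite{flath}.

We now return to discrete time. For fixed $z$ we have $R_n(T+z)/R_n(T)\to e^{(1+\theta)z}$. Since $Z_n$ is monotone, the resulting convergence of $Z_n(T+z)/R_n(T)$ is locally uniform in $z$, and we may substitute the random shift \eqref{clock}. For each fixed $v>0$ this gives
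\begin{equation}
\label{Mlim}
M_n(v^2e^{2T})\simeq\Omega(\theta)R_n(T)\,v^{1+\theta}.
\end{equation}
Moreover, $|S_j-\frac12\ln j|$ is almost surely bounded in $j$, so
\begin{equation}
\label{Mbound}
\sup_{v\geq1}v^{-5}M_n(v^2e^{2T})=O_P\big(R_n(T)\big),\qquad
\sum_{j\in\mathcal L_n}j^{-3}=O_P(e^{-6m_n}).
\end{equation}
The last estimate places no restriction on $n$.

\section{The Degree Distribution}

We begin with a single node $j\geq2$. Its degree is a Markov chain that starts at $1$ and is independent of the tree formed by the first $j$ nodes. Let $K_j$ be this degree when the tree has $N$ nodes, and put
\[
p_j(k)=\Prob(K_j=k),\qquad q=\sqrt{j/N},\qquad v=kq=\sqrt j\,e^{-T}.
\]
The distribution $p_j(k)$ is nonincreasing in $k$. Indeed, let $\epsilon_i(k)$ be the probability of degree $k$ minus that of degree $k+1$ when the tree has $i$ nodes. The master equation gives
\begin{equation}
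\label{mono}
\epsilon_{i+1}(k)=\left(1-\frac{k+1}{2i-1}\right)\epsilon_i(k)+\frac{k-1}{2i-1}\,\epsilon_i(k-1).
\end{equation}
Since $\epsilon_i(k)=0$ for $k\geq i$, only nonnegative coefficients contribute, and $\epsilon_i\geq0$ by induction. The rising moments also obey a closed recursion, whose solution is
\begin{equation}
\label{moments}
\E\big[K_j(K_j+1)\cdots(K_j+l-1)\big]=l!\prod_{i=j}^{N-1}\left(1+\frac{l}{2i-1}\right)=l!\,q^{-l}e^{O(1/j)} .
\end{equation}
Monotonicity gives $kp_j(k)\leq2\,\Prob(K_j\geq k/2)$, so the sixth moment yields
\begin{equation}
\label{pbound}
kp_j(k)+\Prob(K_j\geq k)\leq C\min(1,v^{-6}).
\end{equation}

Now let $j\to\infty$ with $v$ tending to a positive limit. If $k$ is fixed, the moments \eqref{moments} converge to those of a geometric law. If $k\to\infty$, they show that $qK_j$ converges to an exponential law. In the latter case, monotonicity places $p_j(k)$ between its averages over $[k,(1+\varepsilon)k]$ and $[(1-\varepsilon)k,k]$, which gives the local limit as well. In both cases,
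\begin{equation}
\label{plim}
\frac{p_j(k)}{q(1-q)^{k-1}}\to1,\qquad \frac{\Prob(K_j\geq k)}{(1-q)^{k-1}}\to1,
\end{equation}
provided $q$ stays away from $1$. If $q\to1$, then $K_j\to1$ in probability, in agreement with the geometric law.

Next, we sum over a layer. Let $\Lambda=\sum p_j(k)$, the sum running over $j\in\mathcal L_n$ with $j\leq N$. Assume $k/\kappa_n\to0$, which is the same as $T-m_n\to\infty$. Place a mass $1/R_n(T)$ at the point $v=\sqrt j\,e^{-T}$ for each of these nodes. By \eqref{Mlim}, this measure converges on bounded parts of $(0,k]$ to $\Omega(\theta)\,d(v^{1+\theta})$. We integrate $kp_j(k)$ against it. By \eqref{Mlim}, \eqref{Mbound} and \eqref{pbound}, the ranges $v<\varepsilon$ and $v>1/\varepsilon$ contribute $O_P(\varepsilon)$. In between, $j\to\infty$ and the limits above hold uniformly. Therefore
\begin{equation}
\label{Lambda}
\Lambda\simeq\Omega(\theta)R_n(T)\,k^{1+\theta}\int_0^1q(1-q)^{k-1}\,d(q^{1+\theta})
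=\Omega(\theta)R_n(T)\,k^{1+\theta}f_k(\theta).
\end{equation}
Note that $k^{2+\theta}f_k(\theta)$ is bounded above and below, so $\Lambda$ is of order $R_n(T)/k$.

It remains to compare the actual count $F=F_k^{(n)}$ with $\Lambda$. Fix $L>0$. Retain node $j$ if it arrives at depth $n$ and the partial sum of $\Lambda$ up to and including $j$ is at most $L$. This decision is made when $j$ arrives. Let $F'$ and $\Lambda'$ be the count and the sum restricted to retained nodes. They coincide with $F$ and $\Lambda$ when $\Lambda\leq L$.

For a retained node, the conditional probability of $\{K_j=k\}$ given the first $i$ nodes is a martingale in $i\geq j$. It starts at $p_j(k)$ and ends at the indicator of the event. Its increments have the form $(I_j-\pi_j)\Delta_j$. Here $I_j$ indicates that node $i+1$ attaches to $j$, $\pi_j$ is the conditional probability of this, and $\Delta_j$ is determined by the first $i$ nodes. At most one $I_j$ is nonzero. Adding an outcome with $\Delta=0$ for all other attachments, the conditional variance of the total increment is
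\[
\frac12\sum_{j\neq j'}\pi_j\pi_{j'}(\Delta_j-\Delta_{j'})^2\leq2\sum_j\pi_j(1-\pi_j)\Delta_j^2 .
\]
The right-hand side is twice the sum of the individual conditional variances. Summing over $i$ gives $\E(F'-\Lambda')^2\leq2\E\Lambda'\leq2L$, and also $\E F'=\E\Lambda'\leq L$. Hence, for all $z>0$,
\begin{equation}
\label{conc}
\Prob(|F-\Lambda|\geq z)\leq\Prob(\Lambda>L)+\frac{2L}{z^2},\qquad
\Prob(F\geq z)\leq\Prob(\Lambda>L)+\frac Lz .
\end{equation}

The same argument applies to the number $Q_k^{(n)}$ of nodes at depth $n$ with degree at least $k$, with $\Prob(K_j\geq k)$ in place of $p_j(k)$. The integrand in \eqref{Lambda} becomes $(1-q)^{k-1}$. In addition, \eqref{pbound} and the second estimate in \eqref{Mbound} show that the corresponding sum $\Lambda$ is $O_P[(\kappa_n/k)^6]$ for arbitrary $n$ and $k$. Taking $L$ to be a large multiple of the order of $\Lambda$ in \eqref{conc}, and recalling \eqref{Rlow}, we have proved the following.

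\medskip
\noindent{\bf Theorem.} {\it Let $N\to\infty$, with $n\geq1$ and $k\geq1$ depending on $N$.

(i) If $k/\kappa_n\to0$, then
\begin{equation}
\label{Q}
Q_k^{(n)}\simeq\Omega(\theta)R_n(T)\,k^{1+\theta}\,\frac{\Gamma(2+\theta)\Gamma(k)}{\Gamma(k+1+\theta)} .
\end{equation}

(ii) If $k/\kappa_n\to0$, then $F_k^{(n)}=O_P(R_n(T)/k)$. If also $R_n(T)/k\to\infty$, then \eqref{main} holds.

(iii) In all cases $Q_k^{(n)}=O_P[(\kappa_n/k)^6]$. In particular, if $k/\kappa_n\to\infty$, then $Q_k^{(n)}=0$ with probability tending to one.}
\medskip

The first consequence concerns fixed degrees. Setting $k=1$ shows that the population $M_n=M_n(N)$ diverges in probability if and only if $\kappa_n\to\infty$, and that in this case $M_n\simeq\Omega(y)R_n(t)$. For fixed $k$, the parameters $\theta$ and $y$ have the same limit, and $R_n(T)/R_n(t)\simeq k^{-1-y}$. Thus $F_k^{(n)}/M_n\simeq f_k(y)$. Since both sides are probability distributions,
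\begin{equation}
\sum_{k\geq1}\left|\frac{F_k^{(n)}}{M_n}-f_k(y)\right|\to0\quad\text{in probability whenever }\kappa_n\to\infty .
\end{equation}
The prediction \eqref{fk} therefore holds in every large layer, even one whose distance from the deepest layer diverges arbitrarily slowly.

The second consequence is the range of validity of the power law. Let $y$ tend to a limit in $(0,y_*)$, so that $\kappa_n$ grows as a power of $N$, and write $\zeta=\ln k/t$. If $\zeta\to0$, then $R_n(T)/k\to\infty$ by \eqref{Rlow}, and $\theta$ and $y$ have the same limit. Dividing \eqref{main} by $M_n$ gives
\begin{equation}
\label{ratio}
\frac{F_k^{(n)}}{M_n\,f_k(y)}\simeq e^{(n-1)[\zeta+\ln(1-\zeta)]}
=\exp\left[-y\frac{(\ln k)^2}{\ln N}-\frac{4y}{3}\frac{(\ln k)^3}{(\ln N)^2}-\cdots\right].
\end{equation}
For all $k=o(\kappa_n)$, part (ii) shows that the left-hand side is $O_P$ of the right-hand side. Among these degrees, \eqref{fk} is thus asymptotically exact if and only if $\ln k=o(\sqrt{\ln N})$. The log-normal form, which keeps only the first term, is asymptotically exact if and only if $\ln k=o[(\ln N)^{2/3}]$. Its coefficient is $y$. The appendix of \cite{bk} prints $2y$, although the differential equation given there also integrates to $y$.

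The third consequence is the shape of the tail beyond this range. For $1\ll k\ll\kappa_n$, equation \eqref{Q} reduces to $Q_k^{(n)}\simeq\Omega(\theta)\Gamma(2+\theta)R_n(T)$. Hence $Q_{2k}^{(n)}/Q_k^{(n)}\simeq2^{1-\gamma}$, with the running exponent
\begin{equation}
\label{gamma}
\gamma(n,k)=2+\frac{n-1}{\ln(\sqrt N/k)} .
\end{equation}
For $k=N^\alpha$ with $\alpha<\frac12(1-y/y_*)$, we have $\gamma=2+y/(1-2\alpha)$. When $1\ll\ln(\kappa_n/k)\ll n$, we have $\gamma\to2+y_*=5.59112$. In \cite{bk} this value belongs to the deepest layer. Here it is reached at the top of the degree range in every large layer with $n\to\infty$.

Finally, parts (i) and (iii) determine the largest degree in a layer. Whenever $\kappa_n\to\infty$,
\begin{equation}
\label{kmax}
k^{(n)}_{\max}\asymp\sqrt N\,e^{-n/y_*}\,n^{-3/(2+2y_*)},
\end{equation}
in the sense that the ratio of the two sides and its inverse are bounded in probability. At the average depth, for instance, the largest degree is $N^{0.3607\ldots+o(1)}$, far below the overall maximum $N^{1/2}$.

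\section{The In-Component Size Distribution}

The in-component of a node consists of the node and all its descendants. Let $\sigma_j$ be its size for node $j\geq2$, and let $G_s^{(n)}$ count the nodes of depth $n$ with $\sigma_j=s$. An in-component of size $s$ receives node $i+1$ with probability $(2s-1)/(2i-1)$. This is a P\'olya urn, so
\begin{equation}
\Prob(\sigma_j=s)=\binom{N-j}{s-1}\frac{B(s-\frac12,N-s)}{B(\frac12,j-1)},
\end{equation}
where $B$ is the Beta function. The ratio of consecutive probabilities is $(N-j-s+1)(s-\frac12)/[s(N-s-1)]\leq1$, so this distribution is also nonincreasing. The $l$th rising moment of $\sigma_j-\frac12$ equals
\[
\frac{\Gamma(l+\frac12)}{\Gamma(\frac12)}\prod_{i=j}^{N-1}\left(1+\frac{2l}{2i-1}\right)=\frac{\Gamma(l+\frac12)}{\Gamma(\frac12)}\,q^{-2l}e^{O(1/j)} .
\]
Put $v=q\sqrt s$. The third moment gives the bound \eqref{pbound}, with $\sigma_j$ and $s$ in place of $K_j$ and $k$. The geometric law in \eqref{plim} is replaced by the negative binomial law
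\[
\frac{\Gamma(s-\frac12)}{\Gamma(\frac12)\Gamma(s)}\,q\,(1-q^2)^{s-1}.
\]
In-components in the same layer are disjoint, so at most one of them grows at each step, and \eqref{conc} applies unchanged. Integrating against $d(q^{1+\theta})$ as in \eqref{Lambda}, we obtain
\begin{equation}
\label{G}
G_s^{(n)}\simeq\Omega(\theta)R_n(T)\,s^{(1+\theta)/2}g_s(\theta),\qquad
g_s(\theta)=\frac{1+\theta}{2}\,\frac{\Gamma(1+\frac\theta2)\Gamma(s-\frac12)}{\Gamma(\frac12)\Gamma(s+1+\frac\theta2)},
\end{equation}
where now $T=\frac12\ln(N/s)$ and $\theta=(n-1)/T$. This holds when $s/\kappa_n^2\to0$ and $R_n(T)/s\to\infty$. The cumulative version, with $g_s$ replaced by $\sum_{s'\geq s}g_{s'}$, needs only the first condition. The number of in-components of size at least $s$ is always $O_P[(\kappa_n^2/s)^3]$.

The function $g_s$ is the one predicted in \cite{bk}, evaluated at $\theta$ instead of $y$. The tail exponent $(3+\theta)/2$ runs up to $3.29556$, and the largest in-component of a large layer has size of order $\kappa_n^2$.

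\section{Redirection Networks}

The Theorem extends to networks with redirection probability $0<r<1$ \cite{kr}. Put $\chi=(1-r)/r$. A node of degree $k$ receives node $i+1$ with probability $(k-1+\chi)/w_i$, where $w_i=(1+\chi)i-1$. We list the changes in the proof.

In continuous time, $\mathcal E_u$ has the Gamma distribution with shape $\chi$, and \eqref{clock} becomes $S_j=r\ln(j/\xi)+o(1)$. The functions $\rho_n$ and $R_n$ acquire a factor $\chi^n$, and $W_\ell$ acquires a factor $\chi^{-\ell}$. The constant $y_*$ is replaced by the root $\theta_*$ of $1+\theta=\theta\ln(\theta/\chi)$, with $\lambda=1+\theta_*$. We set $U(0)=\mathcal E_1/\chi$, and the power of $\xi$ in $\Omega$ becomes $-r(1+\theta)$. In Appendix B, the powers $\mu^i$ and $\theta^i$ become $(\mu/\chi)^i$ and $(\theta/\chi)^i$, and the size-biasing factor $2$ becomes $(1+\chi)/\chi$. The exponents $5$ and $6$ are replaced throughout by two consecutive integers larger than $\lambda$.

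For a single node, take $q=(j/N)^r$. The $l$th rising moment of $K_j-1+\chi$ is $q^{-l}e^{O(1/j)}\Gamma(\chi+l)/\Gamma(\chi)$, so the limit law is
\[
\frac{\Gamma(k-1+\chi)}{\Gamma(\chi)\Gamma(k)}\,q^\chi(1-q)^{k-1}.
\]
The monotone quantity is now $p_j(k)\Gamma(k)/\Gamma(k-1+\chi)$. Its differences obey \eqref{mono} with coefficients $1-(k+\chi)/w_i$ and $(k-1)/w_i$, which are nonnegative for $k<i$. The ratio of Gamma functions is asymptotic to a power of $k$, so the bound \eqref{pbound} and the local limit follow as before.

Consequently, \eqref{main} holds under the same conditions, with $T=\ln(N^r/k)$, $\kappa_n=N^re^{-m_n}$, and
\begin{equation}
f_k(\theta)=(1+\theta)\frac{\Gamma(1+\chi+\theta)\Gamma(k-1+\chi)}{\Gamma(\chi)\Gamma(k+1+\chi+\theta)} .
\end{equation}
The running exponent is $2+(n-1)/\ln(N^r/k)$, and the largest degree in a large layer is of order $N^re^{-n/\theta_*}n^{-3/(2+2\theta_*)}$.

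\section{Conclusions}

We have shown that the nodes of degree $k$ in a layer mirror the population that this layer had when the network contained $N/k^2$ nodes. The stratification found in \cite{bk} is thereby established in every large layer, and extended to all degrees below the cutoff. Within one layer, increasing the degree probes earlier stages of growth, at which the same depth was more exceptional. The tail steepens accordingly, and it ends at the degree that corresponds to the first appearance of the layer.

Two borderline regimes are described here only up to factors that are bounded in probability: the cumulative counts at $k\asymp\kappa_n$, and the counts at a single degree when $R_n(T)\asymp k$. We have not identified their limit laws. Our results are also confined to trees, and to convergence in probability.

\appendix

\section{Ballot Estimates}

Let $S_0=0$, $S_n=\tau$, and let $S_1<\dots<S_{n-1}$ be ordered uniform points of $[0,\tau]$. Consider the path $X_j=a+S_j-cj$, which ends at $b=X_n$. All constants are uniform for $c$ in a compact subset of $(0,\infty)$. Given $X_j$, the two parts of the path are independent paths of the same type. Raising $b$ raises the whole path. We write
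\[
\hat\jmath=\min(j,n-j),\qquad\delta_j=2\ln(1+\hat\jmath).
\]

Let $\phi_j$ be the Gamma density with shape $j$ and rate $\mu$. By Stirling's formula,
\begin{equation}
\label{stirling}
\phi_j\leq C\mu/\sqrt j,\qquad\phi_n(n/\mu)\geq\mu/(C\sqrt n).
\end{equation}
The density of $S_j$ at $z$ is $\phi_j(z)\phi_{n-j}(\tau-z)/\phi_n(\tau)$. Choosing $\mu=n/\tau$ shows that
\begin{equation}
\label{density}
\text{the density of }X_j\text{ is at most }C(n/\tau)\,\hat\jmath^{-1/2}.
\end{equation}

We use Theorem 1 of Ford \cite{ford}. It states that, for $m$ uniform points of $[0,1]$, the probability that the $j$th smallest is at least $(j-u)/v$ for every $j$ equals $1-e^{-2uw/m}+O((u+w)/m)$, uniformly in $m\geq1$, $u,v>0$, and $w=u+v-m>0$. Take $m=n-1$, $u=a/c$ and $v=\tau/c$, so that $w=1+b/c$. For $a,b\geq0$ we get
\begin{equation}
\label{flat}
\Prob(X_j\geq0\text{ for all }j)=1-e^{-2ab/(c^2n)}+O\left(\frac{1+a+b}{n}\right)\leq C\,\frac{(1+a)(1+b)}{n}.
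\end{equation}

We need a version with a slightly lowered barrier. If $0\leq d_j\leq\delta_j$ and $a,b\geq0$, then
\begin{equation}
\label{curved}
\Prob(X_j\geq-d_j\text{ for }0<j<n)=1-e^{-2ab/(c^2n)}
+O\left(\frac{(1+a)^{3/4}(1+b)+(1+a)(1+b)^{3/4}}{n}\right).
\end{equation}
This is trivial for $a\geq cn/2$, so assume $a<cn/2$. Then $n/\tau$ is bounded. A path that is counted in \eqref{curved} but not in \eqref{flat} attains its minimum $-z\in[-\delta_j,0)$ at some $j$. Given $X_j=-z$, equation \eqref{flat} bounds the probability that both parts stay above $-z$ by
\[
C\min\left(1,\frac{1+a+z}{j}\right)\min\left(1,\frac{1+b+z}{n-j}\right).
\]
For $j\leq n/2$, apply $\min(1,p)\leq p^{3/4}$ to the first factor and integrate over $z$ using \eqref{density}. The total is at most $Cn^{-1}(1+a)^{3/4}(1+b)\sum_jj^{-5/4}[1+\ln(1+j)]^3$, and the series converges. The range $j>n/2$ is symmetric. This proves \eqref{curved}.

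For $i<j<i'$ we have $\delta_j\leq\delta_i+\delta_{i'}+2\ln[1+\min(j-i,i'-j)]$. Shifting the path up by $\delta_i+\delta_{i'}$ and applying \eqref{curved} gives, for $X_i\geq-\delta_i$ and $X_{i'}\geq-\delta_{i'}$,
\begin{equation}
\label{piece}
\Prob(X_j\geq-\delta_j\text{ for }i<j<i'\mid X_i,X_{i'})\leq
C\,\frac{(1+X_i+\delta_i+\delta_{i'})(1+X_{i'}+\delta_i+\delta_{i'})}{i'-i}.
\end{equation}

\section{Growth of a Layer}

Here we prove \eqref{Zlim} and \eqref{Zfront}. The method combines a barrier, as in the work of Bramson \cite{bramson} and A\"id\'ekon \cite{aidekon}, with a size-biased line of descent \cite{lyons}. Write $x=T-m_n$ and $R=R_n(T)$.

For any rate $\mu$, we have $\rho_j(\tau)=\mu^{-j}e^{(1+\mu)\tau}\phi_j(\tau)$. By \eqref{stirling}, the rate $y_*$ gives
\begin{equation}
\label{rho1}
\rho_j(\tau)\leq Cj^{-1/2}e^{\lambda(\tau-j/y_*)}.
\end{equation}
From now on $\mu=n/T$. This rate gives, for $0\leq i<n$ and $0\leq S\leq\tau\leq T$,
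\begin{equation}
\label{rho2}
\frac{\rho_{n-i}(\tau-S)}{\rho_n(T)}\leq C\,e^{\tau-T}\mu^ie^{-(1+\mu)S}\left(\frac{n}{n-i}\right)^{1/2}.
\end{equation}
When $i$, $S$ and $\tau-T$ are fixed and $\theta>0$, the left-hand side converges to $\theta^ie^{(1+\theta)(\tau-T-S)}$.

\subsection{The barrier}

Fix $A>0$, and put $h=3\ln n/(2\lambda)$ and $c=m_n/n=1/y_*+h/n$. Along a line of descent, let $S_j$ and $V_j$ now refer to the ancestor at depth $j$. Define
\[
X_j=A+S_j-cj=A+V_j-jh/n,\qquad d_j=\min\{jh/n,\;2\ln(1+n-j)\}.
\]
Concavity gives $(j/n)\ln n\leq\ln(1+j)$, so $d_j\leq\delta_j$. Call a node of depth $i\leq n$ \emph{good} if $X_j\geq-d_j$ for all $j\leq i$. We claim that, for all large $n$,
\begin{equation}
\label{good}
\Prob(\text{some node of depth at most }n\text{ is not good})\leq C(1+A)e^{-\lambda A}.
\end{equation}

Consider the first violation along a line, at depth $j$. If $d_j=jh/n$, then $V_j<-A$. By the maximal inequality for the martingale $W_\ell(y_*)$, the probability that any node has $V\leq-A$ is at most $e^{-\lambda A}$.

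Otherwise $1+n-j<n^{3/4}$, so $j\geq n/2$ and $d_j=\delta_j$. The violation implies $V_j<h-A-\delta_j$. By \eqref{rho1}, the expected number of such nodes is at most $Cne^{-\lambda A}(1+n-j)^{-2\lambda}$. By \eqref{piece} and monotonicity in the endpoint, the probability of no earlier violation is at most $C(1+A)(1+\delta_j)^2/n$. Summing the product over $j$ proves \eqref{good}.

Let $Z_n^A(T)$ count the good nodes of depth $n$ born by time $T$. None is born before $m_n-A$. Since $\rho_n(\tau)\leq e^{\tau-T}\rho_n(T)$ for $\tau\leq T$, equation \eqref{piece} gives
\begin{equation}
\label{first}
\E Z_n^A(T)\leq C_A(1+x)\rho_n(T)/n\qquad(x\geq0).
\end{equation}
With \eqref{rho1}, this yields $\E Z_n^A(m_n+z)\leq C_A(1+z)e^{\lambda z}$ for $z\geq0$. Since $\lambda<6$, summing over integers $z$ and using \eqref{good} proves \eqref{Zfront} for large $n$. For each fixed $n$, the sum in \eqref{Zfront} has finite mean.

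Next, $\rho_n(T+z)\leq e^{\lambda z}\rho_n(T)$ for $z\geq0$, because $(n-1)/T\leq y_*$. If $\theta<y_*$, then $R/\rho_n(T)\to1-\theta/y_*$, so $\E Z_n(T+z)\leq Ce^{\lambda z}R$. If $\theta=y_*$, then \eqref{first} gives $\E Z_n^A(T+z)\leq C_A(1+z)e^{\lambda z}R$. Since $\lambda<5$, summing over integers $z$ proves the second part of \eqref{Zlim}.

\subsection{Conditioning on the first layers}

Set $Z=Z_n^A(T)$ when $\theta=y_*$. When $\theta<y_*$, set $Z=Z_n(T)$ and regard all nodes as good. In both cases $\E Z=O(R)$. Let $H_i$ be the expected number of counted descendants of a good node at depth $i$, as a function of its birth time $S_i$. Let $\Pi$ be the first-moment measure on the lines of descent of counted nodes. Its total mass is $\E Z$.

Let $\mathcal F_\ell$ be generated by the birth times at depths up to $\ell$. Write $Z=\sum_{|w|=\ell}Z_w$, where $Z_w$ is the contribution of the descendants of $w$. These contributions are independent given $\mathcal F_\ell$. Truncating them at $\eta R$ gives
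\begin{equation}
\label{trunc}
\E\big|Z-\E(Z|\mathcal F_\ell)\big|\leq(\eta R\,\E Z)^{1/2}+2\,\E\sum_{|w|=\ell}Z_w\mathbf 1_{\{Z_w>\eta R\}} .
\end{equation}

Now single out one counted line of descent. By the Palm formula for Poisson processes, the other children of each ancestor still form a Poisson process, but with $\mathcal E$ size-biased, and hence of mean $2$. Their subtrees have the ordinary law. Given the line, the conditional mean of $Z_w$ for its ancestor $w$ at depth $\ell$ is therefore $1+2\sum_{i=\ell}^{n-1}H_i$. By Markov's inequality, the last expectation in \eqref{trunc} is at most
\[
\int\min\left\{1,\frac{1+2\sum_{i=\ell}^{n-1}H_i}{\eta R}\right\}d\Pi .
\]
Since $R\to\infty$ and $\eta$ is arbitrary, we conclude that
\begin{equation}
\label{L1}
\lim_{\ell\to\infty}\limsup_{T\to\infty}\frac1R\,\E\big|Z-\E(Z|\mathcal F_\ell)\big|=0,
\end{equation}
provided that $\sum_{i=\ell}^{n-1}H_i/R$ tends to zero in the measure $\Pi/R$, in the same order of limits.

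\subsection{The case $\theta<y_*$}

Integrating \eqref{rho2} and using $n/(n-i)\leq1+i$, we find
\begin{equation}
\label{Hbulk}
H_i\leq CR\,\mu^ie^{-(1+\mu)S_i}\sqrt{1+i}.
\end{equation}

Suppose first that $\theta=0$, which includes bounded $n$. Then $\mu\to0$ and $\E Z/R\to1$. Given $\mathcal E_1$, the count $Z$ is compound Poisson with mean $\mathcal E_1\E Z$, so
\[
\E(Z-\mathcal E_1\E Z)^2=\E\sum_{|w|=1}Z_w^2=\int\Big(1+2\sum_{i=1}^{n-1}H_i\Big)d\Pi=O(R+\mu R^2).
\]
Thus $Z/R\to\mathcal E_1$, as required.

Suppose next that $0<\theta<y_*$. Choose $\varepsilon>0$ with $\ln\theta<(1-\varepsilon)(1+\theta)/\theta$. Lines with $S_n<(1-\varepsilon/2)T$ have mass $o(R)$. For the other lines, the number of intermediate ancestors born before $(1-\varepsilon)i/\mu$ is binomial, with mean at most $i(1-\varepsilon)/(1-\varepsilon/2)$. The Chernoff bound shows that $S_i<(1-\varepsilon)i/\mu$ has probability exponentially small in $i$. When $S_i\geq(1-\varepsilon)i/\mu$, the bound \eqref{Hbulk} on $H_i/R$ is also exponentially small in $i$. Hence \eqref{L1} holds.

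By \eqref{rho2} and dominated convergence, $\E(Z|\mathcal F_\ell)/\rho_n(T)\to W_\ell(\theta)/(1+\theta)$ almost surely. The dominating sum $\sum_{|w|=\ell}e^{-(1+\theta/2)S_w}$ has finite mean. Letting $\ell\to\infty$ proves the first part of \eqref{Zlim} in this case.

\subsection{The case $\theta=y_*$}

Now $n\to\infty$, $x\to\infty$ and $x=o(n)$. A counted line ends at $X_n\in[0,A+x]$. Equations \eqref{piece} and \eqref{rho2} give
\[
\frac{H_i}{R}\leq C_A(1+\delta_i)(1+X_i+\delta_i)\left(\frac n{n-i}\right)^{3/2}\mu^ie^{-(1+\mu)S_i}.
\]
Substitute $S_i=X_i-A+ci$. The function $\ln\mu-(1+\mu)c$ is largest at $\mu=1/c$, where its value is $-\lambda h/n+O(h^2/n^2)$. Therefore $\mu^ie^{-(1+\mu)ci}\leq Cn^{-3i/(2n)}$. By concavity, $n^{(n-i)/n}\leq1+n-i\leq2(n-i)$, so this factor absorbs $[n/(n-i)]^{3/2}$. We are left with
\begin{equation}
\label{Hedge}
H_i/R\leq C_A(1+\delta_i)(1+X_i+\delta_i)\,e^{-(1+\mu)X_i}.
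\end{equation}

Counted lines rarely approach the barrier. Using \eqref{density} at depth $i$, and \eqref{piece} on both sides of it, we obtain
\[
\Pi(X_i\leq\delta_i)/R\leq C_A(1+\delta_i)^5\,\hat\imath^{-3/2},\qquad\hat\imath=\min(i,n-i).
\]
If instead $X_i>\delta_i$, then \eqref{Hedge} is at most $C_A(1+\delta_i)^2(1+\hat\imath)^{-2}$. The sums of both bounds over $\ell\leq i\leq n-\ell$ vanish as $\ell\to\infty$, uniformly in $n$.

For the remaining depths, apply \eqref{piece} to the first $n-\ell$ steps alone. This gives $\Pi(X_{n-\ell}\leq\sqrt x)/R\leq C_{A,\ell}/\sqrt x\to0$. On the complementary event, $X_i\geq\sqrt x-c\ell$ for all $i>n-\ell$, and these finitely many terms of \eqref{Hedge} vanish. Hence \eqref{L1} holds.

It remains to evaluate the conditional mean. Work on the event that $V_u>-A$ for all $u$, which has probability at least $1-e^{-\lambda A}$. For fixed $\ell$ and large $n$, every node $w$ of depth $\ell$ is then good, and its value of $X_\ell$ tends to $a_w=A+V_w>0$. For large $n$, the remaining barrier satisfies
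\[
d_{\ell+j}\leq2\ln[1+\min(j,n-\ell-j)],\qquad0<j<n-\ell .
\]
We may thus apply \eqref{curved} to a line that starts at $w$ and ends at time $\tau$, with $b=A+x+\tau-T$. For fixed $\tau-T$, the probability that this line is good, multiplied by $T/x$, equals
\[
2y_*a_w+O[(1+a_w)^{3/4}]+o(1).
\]
The density ratio in \eqref{rho2} tends to $e^{-\lambda V_w}e^{\lambda(\tau-T)}$. By \eqref{piece} and \eqref{rho2}, the product of these two factors is at most $C_{A,\ell}\,e^{\tau-T}(1+S_w)e^{-(1+y_*/2)S_w}$, which is almost surely summable over $w$ and integrable over $\tau\leq T$. Consequently,
\[
\frac{\E(Z|\mathcal F_\ell)}{R}=\frac1\lambda\sum_{|w|=\ell}e^{-\lambda V_w}\Big\{2y_*a_w+O[(1+a_w)^{3/4}]\Big\}+o(1).
\]
As $\ell\to\infty$, we have $\sum_we^{-\lambda V_w}\to0$ and $\sum_wa_we^{-\lambda V_w}\to D$. Since $(1+a)^{3/4}\leq\varepsilon a+C_\varepsilon$ for every $\varepsilon>0$, the error sum vanishes, and the limit is $2y_*D/\lambda$. Combining this with \eqref{L1}, and letting $A\to\infty$ in \eqref{good}, completes the proof of \eqref{Zlim}.

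\end{document}
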